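# A short proof of well-posedness for the stochastic heat equation with locally Lipschitz coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foondun, Khoshnevisan and Nualart proved existence and uniqueness for the stochastic heat equation on $\mathbb R$ with bounded initial data and locally Lipschitz coefficients of linear growth, under either of two conditions on the local Lipschitz constants. We give a short proof based on one stopping time and the ordinary Gronwall inequality. It needs no tail estimates for the solution, no sharp constants and no distinction of cases. It also proves more: the local Lipschitz constants may grow at any polynomial rate.

## 1. Introduction

Let $W$ be a space-time white noise on a filtered probability space satisfying the usual conditions. We consider

$$
\partial_t u=\tfrac12\partial_x^2u+b(t,u)+\sigma(t,u)\dot W\quad\text{on }(0,\infty)\times\mathbb R,\qquad u(0,\cdot)=u_0. \tag{1}
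$$

Throughout, $u_0$ is non-random, bounded and measurable, and $b,\sigma:(0,\infty)\times\mathbb R\to\mathbb R$ are Borel. Let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$. For predictable random fields $f,g$, put

$$
I(f,g)(t,x)=\int_0^t\!\!\int_{\mathbb R}p_{t-s}(x-y)f(s,y)\,dy\,ds+\int_0^t\!\!\int_{\mathbb R}p_{t-s}(x-y)g(s,y)\,W(ds\,dy),
$$

where the second integral is Walsh's. We write $b(u)$ for the field $b(s,u(s,y))$, and similarly for other coefficients.

A *solution* of (1) is a predictable field $u$ with $u(0,\cdot)=u_0$ such that, for each $t>0$ and $x\in\mathbb R$,

$$
u(t,x)=(p_t*u_0)(x)+I\big(b(u),\sigma(u)\big)(t,x)\quad\text{a.s.} \tag{2}
$$

It has *bounded moments* if

$$
\sup_{t\le T}\sup_{x\in\mathbb R}\mathbb E|u(t,x)|^k<\infty\qquad\text{for all }T>0,\ k\ge1.
$$

Uniqueness is understood up to modification.

### Previous results

The globally Lipschitz case is classical [1, 2, 11]. On a bounded interval, locally Lipschitz coefficients of linear growth are handled by stopping when $\sup_x|u(t,x)|$ becomes large [2]. On $\mathbb R$ this supremum is typically infinite.

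Let $\operatorname{Lip}_R(\psi)$ be the supremum over $t$ of the Lipschitz constant of $\psi(t,\cdot)$ on $[-R,R]$. The main theorem of [3], written with $R=e^N$, is the following.

**Theorem A (Foondun, Khoshnevisan and Nualart).** *Let $b$ and $\sigma$ be locally Lipschitz and of at most linear growth, uniformly in $t$. Suppose that, as $R\to\infty$, we have $\operatorname{Lip}_R(b)=O(\operatorname{Lip}_R(\sigma)^4)$ and one of the following holds:*

1. *$\operatorname{Lip}_R(\sigma)=o((\log R)^{3/8})$;*
2. *$\sigma$ is bounded and $\operatorname{Lip}_R(\sigma)=o(R^{1/2})$.*

*Then (1) has a unique solution with bounded moments.*

A remark in [3] states, without details, that $3/8$ can be improved to $2/3$. The only proof of Theorem A that I know is the one in [3]. Its method has since been applied to fractional equations [4] and to large deviations [12].

Several related theorems go in other directions, and none of them contains Theorem A. Mytnik and Perkins [7] and Li, Xiong and Yang [6] allow $\sigma$ to be locally Hölder, of order $>3/4$ and $\ge3/4$ respectively, with polynomially growing constants. They require $b$ to be globally Lipschitz. Shang and Zhang [9] treat drifts such as $u\log|u|$ when $\sigma$ is bounded and Lipschitz. Salins [8] treats one-sided Lipschitz drifts.

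### What is new

**Theorem 1.** *Suppose there are constants $L,a\ge0$ such that, for $\psi\in\{b,\sigma\}$, all $t>0$ and all $v,w\in\mathbb R$,*

$$
|\psi(t,v)|\le L(1+|v|),\qquad |\psi(t,v)-\psi(t,w)|\le L(1+|v|+|w|)^a\,|v-w|. \tag{3}
$$

*Then (1) has a unique solution with bounded moments.*

**Theorem 1 contains Theorem A.** In both cases of Theorem A we have $\operatorname{Lip}_R(\sigma)=O(R^{1/2})$, and hence $\operatorname{Lip}_R(b)=O(R^2)$. Taking $R=1+|v|+|w|$ gives (3) with $a=2$.

Theorem 1 requires no relation between $b$ and $\sigma$. For example, it covers $b(v)=\sigma(v)=v\sin v$, to which none of the results above applies. We do not settle the conjecture, recorded in [3], that no restriction on the local Lipschitz constants is needed.

The main contribution is the proof. The proof in [3] uses the asymptotically optimal Burkholder–Davis–Gundy (BDG) constant to bound the growth of $\mathbb E|u|^k$ in $k$. It converts that bound into a tail estimate. It then tunes a moment order, an exponential rate and a truncation level so that the tail beats the Gronwall factor. Each case of Theorem A needs its own moment and tail estimates.

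All of these steps are avoided by localizing in space. We stop when an integral of the random Lipschitz constant over the window $[-r,r]$ becomes large. Up to that time, Gronwall's inequality costs a factor $\exp(Cr^{3/4})$. The influence of the exterior of the window on its centre is exponentially small in $r$, which outweighs this cost. The resulting Lemma 2 uses only one fixed moment of the Lipschitz constant, and it gives both existence and uniqueness.

The truncation in Section 4 is the one used in [3]. Exponential weights and spatially weighted stopping times are familiar from [7, 9, 10]. That the decay of the heat kernel can absorb a slowly growing potential is a classical principle, used for SPDEs by Hairer and Labbé [5], among others.

## 2. Standard tools

We use two facts from the standard theory. Both are also used in [3].

* **Walsh integrals** [11, Chapter 2]. If $\phi$ is predictable and $\mathbb E\iint\phi^2\,dy\,ds<\infty$, then $t\mapsto\int_0^t\!\int\phi\,dW$ is a continuous martingale with quadratic variation $\int_0^t\!\int\phi^2\,dy\,ds$. In particular, the BDG inequality applies to it. Stopping it at $\tau$ amounts to multiplying $\phi$ by $\mathbf 1_{\{s\le\tau\}}$.
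* **The globally Lipschitz case** [2, Theorem 4.2.1]. If (3) holds with $a=0$, then (1) has a solution with bounded moments.

Fix $T>0$ and write

$$
\|Z\|_k=\sup_{0<t\le T}\,\sup_{x\in\mathbb R}\big(\mathbb E|Z(t,x)|^k\big)^{1/k}.
$$

Constants $C$ may change from line to line. They never depend on the point $(t,x)\in(0,T]\times\mathbb R$, on the window size $r$, or on a truncation level.

Given $(t,x)$, abbreviate $p=p_{t-s}(x-y)$, and let $d\mu=p\,dy\,ds$ on $(0,t)\times\mathbb R$. The measure $\mu$ has mass $t$. Since $p\le(t-s)^{-1/2}$ and Gaussian laws have exponential moments,

$$
\int p\,d\mu\le C,\qquad \int p^{3/2}\,d\mu\le C,\qquad \int_{\mathbb R}p\,e^{12|y|}\,dy\le Ce^{12|x|}. \tag{4}
$$

If $|f|,|g|\le h$ and $k\ge6$, then

$$
\mathbb E|I(f,g)(t,x)|^k\le C\,\mathbb E\Big(\int h^6\,d\mu\Big)^{k/6}\le C\int\mathbb E h^k\,d\mu, \tag{5}
$$

with $C=C(k,T)$. Indeed, by Hölder's inequality the drift term is at most $T^{5/6}(\int h^6d\mu)^{1/6}$ in absolute value, and the quadratic variation of the stochastic term is

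$$
\int p\,g^2\,d\mu\le\Big(\int p^{3/2}\,d\mu\Big)^{2/3}\Big(\int h^6\,d\mu\Big)^{1/3}.
$$

So BDG gives the first inequality in (5). The second is Jensen's inequality.

## 3. The key lemma

**Lemma 2.** *Let $r\ge1$. Let $z,f,g,H$ be predictable fields on $(0,T]\times\mathbb R$ such that*

$$
z=I(f,g),\qquad |f|,|g|\le H\min\{1,\ |z|+e^{-r}\},\qquad \|H\|_{24}\le M.
$$

*Then $\|z\|_6\le Cr^{-1/24}$, where $C$ depends only on $T$ and $M$.*

*Proof.* The hypotheses are invariant under spatial translation. It therefore suffices to show that $\mathbb E\,z(t,0)^6\le Cr^{-1/4}$ for $t\le T$. Note first that $\|z\|_{12}\le C$, by (5) with $h=H$.

**Stopping.** Put

$$
A_t=\int_0^t\!\!\int_{-r}^{r}H^{24}\,dy\,ds,\qquad \tau=T\wedge\inf\{t\le T:A_t>r^{3/2}\},\qquad \chi_s=\mathbf 1_{\{s\le\tau\}}.
$$

Since $\mathbb EA_T\le Cr$, the adapted process $A$ is a.s. finite and continuous. Continuity and Markov's inequality give

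$$
A_\tau\le r^{3/2},\qquad \mathbb P(\tau<T)\le Cr^{-1/2}. \tag{6}
$$

On $\{t\le\tau\}$ we have $z(t,x)=I(\chi f,\chi g)(t,x)$ a.s. Considering $|y|\le r$ and $|y|>r$ separately, we also have

$$
|f|,|g|\le H|z|\,\mathbf 1_{\{|y|\le r\}}+He^{|y|-r}.
$$

Apply the first inequality in (5) with $k=12$, and use Jensen's inequality on the contribution of $He^{|y|-r}$. This gives

$$
\mathbb E\big[\chi_t\,z(t,x)^{12}\big]\le C\,\mathbb E\Big(\int_{|y|\le r}\chi H^6z^6\,d\mu\Big)^2+C\int e^{12(|y|-r)}\,d\mu. \tag{7}
$$

Next use Cauchy–Schwarz twice, first for $d\mu$ and then for $dy\,ds$. By (4) and (6),

$$
\begin{aligned}
\Big(\int_{|y|\le r}\chi H^6z^6\,d\mu\Big)^2
&\le\int_{|y|\le r}\chi H^{12}\,d\mu\cdot\int\chi z^{12}\,d\mu\\
&\le\Big(A_\tau\int p\,d\mu\Big)^{1/2}\int\chi z^{12}\,d\mu
\ \le\ Cr^{3/4}\int\chi z^{12}\,d\mu .
\end{aligned} \tag{8}
$$

**Gronwall.** The function

$$
F(t)=\sup_{0<s\le t}\,\sup_{x\in\mathbb R}\ e^{-12|x|}\,\mathbb E\big[\chi_s\,z(s,x)^{12}\big]
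$$

is nondecreasing and bounded. By (7), (8) and the last bound in (4),

$$
F(t)\le Cr^{3/4}\int_0^tF(s)\,ds+Ce^{-12r}.
$$

Gronwall's inequality gives $F(T)\le C\exp(Cr^{3/4}-12r)\le Ce^{-r}$.

Finally, split according to whether $t\le\tau$, and use Cauchy–Schwarz and (6):

$$
\mathbb E\,z(t,0)^6\le F(T)^{1/2}+\|z\|_{12}^6\,\mathbb P(\tau<T)^{1/2}\le Cr^{-1/4}.\qquad\blacksquare
$$

## 4. Proof of Theorem 1

For an integer $n\ge1$, let $\pi_n$ be the nearest-point projection of $\mathbb R$ onto $[-e^n,e^n]$. Let $\pi_\infty$ be the identity. For $\psi\in\{b,\sigma\}$, put $\psi_n(t,v)=\psi(t,\pi_nv)$.

If $r\ge1$ and $r\le m,n\le\infty$, then

$$
|\psi_m(t,v)-\psi_n(t,w)|\le 2L(1+|v|+|w|)^{a+2}\min\{1,\ |v-w|+e^{-r}\}. \tag{9}
$$

The bound with $1$ follows from linear growth. For the other bound, note that $|\pi_nv-v|\le|v|\mathbf 1_{\{|v|>e^r\}}\le v^2e^{-r}$. Hence

$$
|\pi_mv-\pi_nw|\le|v-w|+(v^2+w^2)e^{-r},
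$$

and (9) follows from the second inequality in (3).

**Uniqueness.** Let $u$ and $\tilde u$ be solutions with bounded moments. By (9) with $m=n=\infty$, Lemma 2 applies for every $r\ge1$ to

$$
z=u-\tilde u,\qquad H=2L(1+|u|+|\tilde u|)^{a+2}.
$$

Letting $r\to\infty$ gives $\|u-\tilde u\|_6=0$, for every $T$.

**Existence.** For finite $n$, the coefficients $b_n,\sigma_n$ are globally Lipschitz. So there is a predictable field $u_n$ with bounded moments such that

$$
u_n=p_t*u_0+I\big(b_n(u_n),\sigma_n(u_n)\big). \tag{10}
$$

Let $k\ge6$. By (5) with $h=L(1+|u_n|)$, the finite function $\varphi(t)=\sup_{s\le t}\sup_y\mathbb E|u_n(s,y)|^k$ satisfies $\varphi(t)\le C+C\int_0^t\varphi(s)\,ds$. Gronwall's inequality gives

$$
\sup_n\|u_n\|_k<\infty\qquad\text{for every }k. \tag{11}
$$

By (9) and (11), Lemma 2 applies to $z=u_m-u_n$ and $H=2L(1+|u_m|+|u_n|)^{a+2}$, with $r=n\le m$ and with $M$ independent of $m,n$. Thus

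$$
\|u_m-u_n\|_6\le Cn^{-1/24}\qquad(m\ge n).
$$

These bounds are summable along $n=2^j$, and $T$ is arbitrary. So $u_{2^j}(t,x)$ converges a.s. for each $(t,x)$. Define $u$ to be the limit where it exists in $\mathbb R$, and $0$ elsewhere. Then $u$ is predictable. By Fatou's lemma, $u$ has bounded moments and $\|u_n-u\|_6\to0$.

It remains to check (2). By (9), (11), Cauchy–Schwarz and the inequality $\min\{1,\xi\}\le\xi^{1/2}$,

$$
\|\psi_n(u_n)-\psi(u)\|_6\le C\big(\|u_n-u\|_6+e^{-n}\big)^{1/2}\longrightarrow0\qquad(\psi=b,\sigma).
$$

By (5) with $k=6$, we may pass to the limit in (10). This gives (2). $\blacksquare$

This completes the proof of Theorem 1, and hence of Theorem A.

## Appendix. Every solution has bounded moments

This appendix is not used above. It shows that uniqueness holds even if no moment bound is assumed. We require only that the integrals in (2) exist in the usual sense: for every $t>0$ and $x\in\mathbb R$,

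$$
\int|b(u)|\,d\mu<\infty\ \text{ a.s.},\qquad \mathbb E\int p\,\sigma(u)^2\,d\mu<\infty.
$$

**Proposition 3.** *If $b$ and $\sigma$ satisfy the linear growth bound in (3), then every solution $u$ has bounded moments.*

*Proof.* The predictable fields $\beta=b(u)/(1+|u|)$ and $\gamma=\sigma(u)/(1+|u|)$ are bounded by $L$. The equation

$$
w=p_t*u_0+I\big(\beta(1+|w|),\,\gamma(1+|w|)\big)
$$

is globally Lipschitz in $w$. The usual Picard iteration, using (5), gives a solution $w$ with bounded moments. Since $u$ solves the same equation, $z=u-w$ satisfies $z=I(f,g)$ with $|f|,|g|\le L|z|$. We show that $z=0$.

For $h\ge0$, put

$$
Jh(t,x)=\int h\,d\mu,\qquad Kh(t,x)=\int(t-s)^{-1/2}h\,d\mu.
$$

For $t\le T$, the semigroup property gives

$$
J^{n+1}h=\int\frac{(t-s)^n}{n!}\,h\,d\mu,\qquad K^2h=\pi Jh,\qquad JKh\le2T\,Kh.
$$

Let $S=z-I(f,0)$, which is a measurable version of $I(0,g)$. Then $|z|\le|S|+J|f|$, so $J|f|\le LJ|S|+LJ^2|f|$. Iterate this inequality. The remainder $L^nJ^{n+1}|f|$ tends to $0$ because $J|f|<\infty$ a.s. Therefore

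$$
|z|\le|S|+Le^{LT}J|S|\quad\text{a.s.} \tag{12}
$$

Put $G=\mathbb Eg^2$. The Itô isometry gives $\mathbb ES^2\le KG$. By (12) and Jensen's inequality,

$$
G\le C(KG+JKG)\le CKG.
$$

Applying this twice gives $G\le CJG$. Hence, for $n\ge2$,

$$
G\le C^nJ^nG\le\frac{C^nT^{n-2}}{(n-1)!}\,J^2G.
$$

Since $2t-s\ge2(t-s)$, we have $(t-s)\,p_{t-s}(x-y)\le C\,p_{2t-s}(x-y)^2$ for $0<s<t\le T$. Thus $J^2G(t,x)\le C\,\mathbb ES(2t,x)^2<\infty$. Letting $n\to\infty$ gives $G=0$. Then $S=0$, and $z=0$ by (12). $\blacksquare$
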